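\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,latexsym,amssymb,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newenvironment{proof}[1][Proof:]
 {\noindent {\bf #1} }{\hspace*{0pt}\hfill$\Box$ \bigskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ns}{\mathrm{ns}}
\newcommand{\pc}{\mathrm{pc}}
\newcommand{\sos}{\mathrm{sos}}
\newcommand{\Match}{\mathrm{Match}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\num}[1]{\langle #1\rangle}

\title{The Complexity Gap for Algebraic Proofs in Characteristic Zero}
\author{Claude}
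\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A first order sentence without finite models yields, for every size $n$, an unsolvable system of polynomial equations. In positive characteristic, the degrees of Nullstellensatz and Polynomial Calculus refutations of these systems obey a gap theorem. Riis asked in 2008 whether the gap is polynomial or even linear in $n$, and he has recently proved linear bounds.

We determine the size of the gap in characteristic zero, for both systems and for Sum-of-Squares. Let $L_j(n)=\log^{(j)}n/\log^{(j+1)}n$, where $\log^{(j)}$ is the $j$ times iterated logarithm. Our results are:
\begin{enumerate}[(i)]
\item The degree is either eventually bounded, or it is $\Omega(L_2(n))$ for Nullstellensatz and $\Omega(L_3(n))$ for Polynomial Calculus and Sum-of-Squares.
\item All three bounds are optimal. In particular, some first order principle has Sum-of-Squares degree $\Theta(\log\log\log n/\log\log\log\log n)$.
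\end{enumerate}
Hence Riis's question has a negative answer in characteristic zero. The extremal principles are built from iterated matchings anchored at a constant, the device by which Fischer and Makowsky refuted the Specker-Blatter Theorem for ternary relations.
\end{abstract}

\newpage
{\small\tableofcontents}
\newpage

\part{\Large Complexity gaps}

\section{Introduction}

A first order sentence $\Psi$ can be turned into a system $\Psi_n$ of polynomial equations whose solutions are the models of $\Psi$ on $n$ labeled points. When there is no such model, an algebraic proof system can refute $\Psi_n$, and the cost of doing so is measured by the degree. The proof system has a {\em gap of size $\ell(n)$} if, for every $\Psi$, this degree is either eventually bounded or $\Omega(\ell(n))$. A large gap is useful, because it upgrades every non-constant lower bound to a strong one.

A typical sentence of bounded degree claims a bijection between the universe and the universe minus a point. It is refuted by counting the matched pairs in two ways. A typical sentence of high degree claims only an injection. Polynomial Calculus needs linear degree for the pigeonhole principle, over every field \cite{Raz}.

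Over the rationals, we ask how slowly the degree can grow if it is not bounded. We answer this up to constant factors for Nullstellensatz, Polynomial Calculus and Sum-of-Squares.

\section{Background in logic and proof complexity}

We write $[n]=\{0,\ldots,n-1\}$ and $(z)_j=z(z-1)\cdots(z-j+1)$. Logarithms are to base $2$, and
$$
L_1(n)=\frac{\log n}{\log\log n},\qquad
L_2(n)=L_1(\log n),\qquad L_3(n)=L_1(\log\log n).
$$

\begin{definition}
A {\em principle} is a finite set of axioms over a finite relational vocabulary. Every axiom has one of two forms.
\begin{enumerate}[(i)]
\item A {\em clause}: a universally quantified disjunction of literals, where equality is allowed.
\item A {\em function axiom} $\forall\bar x\,\exists!\bar y\,R(\bar x;\bar y)$.
\end{enumerate}
\end{definition}

Every first order sentence can be brought to this form by introducing Skolem functions and passing to their graphs. A constant is a function for which $\bar x$ is empty. In a conjunction $\Psi\wedge\Psi'$ of principles we always take the two vocabularies to be disjoint.

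\begin{definition}
For a principle $\Psi$, the system $\Psi_n$ has a variable $R(\bar c)$ for every relation symbol $R$ and every tuple $\bar c$ over $[n]$ of its arity. An equality between elements of $[n]$ is read as $0$ or $1$, and $\neg\ell$ is read as $1-\ell$. The polynomials of $\Psi_n$ are the following.
\begin{enumerate}[(i)]
\item The {\em Boolean axioms} $R(\bar c)^2-R(\bar c)$.
\item The product $\prod_i(1-\ell_i)$, for every instance $\bigvee_i\ell_i$ of a clause.
\item For every function axiom, $\sum_{\bar e}R(\bar c;\bar e)-1$, and $R(\bar c;\bar e)R(\bar c;\bar e')$ for $\bar e\ne\bar e'$.
\end{enumerate}
\end{definition}

Let $\Gamma$ be a system of polynomials which includes the Boolean axioms, and let $\cP_d$ be the space of all polynomials of degree at most $d$. Let $I_d\subseteq\cP_d$ be spanned by the products $mf$ of degree at most $d$, where $m$ is a monomial and $f\in\Gamma$. Let $V_d$ be the least subspace which contains $I_d$, and which contains $xg$ whenever $x$ is a variable and $g\in V_d\cap\cP_{d-1}$. We say that {\em $g\equiv h$ in degree $d$} if $g-h\in I_d$.

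\begin{definition}
For $\Gamma=\Psi_n$ we define three degrees.
\begin{enumerate}[(i)]
\item The {\em Nullstellensatz degree} $\ns_\Psi(n)$ is the least $d$ with $1\in I_d$, see \cite{BIKPP}.
\item The {\em Polynomial Calculus degree} $\pc_\Psi(n)$ is the least $d$ with $1\in V_d$, see \cite{CEI}.
\item The {\em Sum-of-Squares degree} $\sos_\Psi(n)$ is the least $2d\geq 2$ for which $-1\equiv\sum_ig_i^2$ in degree $2d$, with $g_i\in\cP_d$, see \cite{GV}.
\end{enumerate}
Coefficients are rational in (i) and (ii), and real in (iii). If $\Psi$ has a model of size $n$, all three degrees are $\infty$.
\end{definition}

The spaces $I_d$ and $V_d$ commute with field extensions, so (i) and (ii) give the same values over every field of characteristic zero. Constants in asymptotic notation may depend on the principle, and on nothing else.

\begin{remark}
Some of our functions take pairs as values. This is only a convenience. The substitutions $R(\bar c;e,e')\mapsto R_1(\bar c;e)R_2(\bar c;e')$ in one direction, and $R_1(\bar c;e)\mapsto\sum_{e'}R(\bar c;e,e')$, $R_2(\bar c;e')\mapsto\sum_{e}R(\bar c;e,e')$ in the other, show that using two coordinate functions changes the degrees by at most a constant factor.
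\end{remark}

\section{The original gap theorems}

The first gap theorem is due to Riis \cite{R01}. A sentence without finite models has either polynomial or exponential tree resolution complexity. Dantchev and Martin \cite{DM} proved a gap between constant and polynomial rank for the Lov\'asz-Schrijver and Sherali-Adams systems, using a translation into linear inequalities.

For algebraic proofs over a finite prime field, Kraj\'\i\v cek \cite{K00,K01} obtained general lower bounds from the symmetry of $\Psi_n$. On this basis Riis \cite{R08} classified the possible behaviors of the degree in characteristic $p$. There the behavior may depend on the residues of $n$ modulo powers of $p$. The threshold $\ell(n)$ in his classification is $\Omega(\log n)$ for Nullstellensatz and $\Omega(\log\log n)$ for Polynomial Calculus. He asked whether it can be taken to be $n^{\Omega(1)}$, or even $\Omega(n)$. His recent paper \cite{R26} proves linear lower bounds for both systems. It works in a fixed positive characteristic throughout.

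\section{Previous results in characteristic zero}

Riis and Sitharam \cite{RS} showed that uniformly generated submodules of permutation modules in characteristic zero behave in the same way for all but finitely many {\em singular} values of $n$. For Nullstellensatz this means that the degree is eventually bounded or tends to infinity. The size of the gap is decided by how large the singular values can be.

For Sum-of-Squares it is known that symmetry reduces the search for a proof of a given degree to a semidefinite program whose size does not depend on $n$, see \cite{RSST}. Potechin \cite{Po} showed that the ordering principle has degree $n^{1/2\pm o(1)}$. This speaks against a linear gap, but leaves room for a polynomial one as in \cite{DM}.

As far as we know, the size of the gap was not determined for any of the three systems.

\section{Main new results}

The first result gives the lower bounds. For Nullstellensatz it is a quantitative form of the finiteness theorem of \cite{RS}.

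\begin{theorem}[The gaps]\label{th:gap}
Let $\Psi$ be a principle.
\begin{enumerate}[(i)]
\item Either $\ns_\Psi$ and $\pc_\Psi$ are both eventually bounded, or
$$\ns_\Psi(n)=\Omega(L_2(n))\quad\text{and}\quad\pc_\Psi(n)=\Omega(L_3(n)).$$
In the second case there is also $\varepsilon>0$ such that $\ns_\Psi(n)\geq\varepsilon L_1(n)$ for all but $O(\sqrt N)$ of the integers $n\leq N$.
\item Either $\sos_\Psi$ is eventually bounded, or $\sos_\Psi(n)=\Omega(L_3(n))$.
\end{enumerate}
\end{theorem}

We prove this in Part \ref{part:gap}. The bounds are very small compared with those in positive characteristic. Our main results show that none of them can be improved.

\begin{theorem}[Optimality for Nullstellensatz and Polynomial Calculus]\label{th:alg}
There is a principle $\Psi$ without finite models for which $\ns_\Psi(n)$ and $\pc_\Psi(n)$ tend to infinity, while
\begin{enumerate}[(i)]
\item $\ns_\Psi(n)=O(L_1(n))$ for all $n$;
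\item $\ns_\Psi(n)=O(L_2(n))$ for $n$ of the form $2^t$;
\item $\pc_\Psi(n)=O(L_3(n))$ for $n$ of the form $2^{2^t}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimality for Sum-of-Squares]\label{th:sos}
There is a principle $\Psi$ without finite models for which $\sos_\Psi(n)=\Theta(L_3(n))$.
\end{theorem}

These are proved in Part \ref{part:tower}. The starting idea comes from a different subject. The Specker-Blatter Theorem says that certain model counts are ultimately periodic modulo every integer. Fischer and Makowsky \cite{FM}, building on \cite{Fi,Sp}, showed that it fails for ternary relations. They store an unbounded sequence of iterated matchings in a single relation, and represent each level by the class of an anchoring constant. This produces sets of sizes $1,p,p^2,\ldots$, and a sentence whose models have only the sizes $p^t$.

We use such a tower of matchings to make a proof of low degree compute a very large number. We add arithmetic on the levels, so that a polynomial of degree $O(b)$ can refer to any of the first $b^b$ of them, and we allow a level to be the square of its predecessor. For Theorem \ref{th:sos} we take towers with bases $2$ and $3$. Each is hard to refute because it has arbitrarily large models, but no size suits both.

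Part \ref{part:end} lists some remaining questions.

\part{\Large How slowly a degree can grow}\label{part:gap}

\section{Designs and pseudo-expectations}

We collect three standard facts about the objects dual to refutations. A {\em design} of degree $d$ is a linear functional $E$ on $\cP_d$ with $E(1)=1$ which vanishes on $I_d$. It exists if and only if $1\notin I_d$. A {\em pseudo-expectation} of degree $2d$ is a real design of degree $2d$ with $E(g^2)\geq0$ for all $g\in\cP_d$.

\begin{lemma}[cf.\ \cite{AH}]\label{lm:dual}
For $d\geq1$, the system $\Psi_n$ has a pseudo-expectation of degree $2d$ if and only if $\sos_\Psi(n)>2d$.
\end{lemma}

\begin{proof}
Let $C$ be the convex cone in $\cP_{2d}$ generated by $I_{2d}$ and the squares. A pseudo-expectation is non-negative on $C$, so it shows that $-1\notin C$. Conversely, if $-1\notin C$, then some non-zero functional $E$ is non-negative on $C$, and hence zero on $I_{2d}$. For monomials $m,m'\in\cP_d$ the Boolean axioms give
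$$2\pm2mm'\equiv(m\pm m')^2+(1-m)^2+(1-m')^2 .$$
Therefore $|E(mm')|\leq E(1)$. It follows that $E(1)>0$, and we normalize.
\end{proof}

\begin{observation}\label{ob:prod}
If two systems in disjoint sets of variables have designs (respectively pseudo-expectations) of some degree, then so does their union.
\end{observation}

Indeed, put $E(m_1m_2)=E_1(m_1)E_2(m_2)$. In the case of pseudo-expectations, the matrix $(E(mm'))_{m,m'}$ is a principal submatrix of a Kronecker product of two positive semidefinite matrices.

\begin{lemma}[cf.\ Berkholz \cite{Be}]\label{lm:berk}
A pseudo-expectation $E$ of degree $2d$ vanishes on $V_d$.
\end{lemma}

\begin{proof}
Let $H=\{g\in\cP_d:E(g^2)=0\}$. By the Cauchy-Schwarz inequality, $H$ consists of those $g\in\cP_d$ for which $E(gh)=0$ for all $h\in\cP_d$. So $H$ is a subspace, it contains $I_d$, and $E$ vanishes on it. If $g\in H\cap\cP_{d-1}$ and $x$ is a variable, then $E((xg)^2)=E(g\cdot xg)=0$. Hence $V_d\subseteq H$.
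\end{proof}

\section{Proving the gaps}

Fix a principle $\Psi$. Every polynomial of $\Psi_n$ is obtained from one of finitely many patterns by choosing a tuple of elements. Let $k\geq1$ bound the lengths of these tuples and all arities. Throughout this section $d\geq2$.

\subsection{Making the size a formal parameter}

Two monomials have the same {\em type} if one is obtained from the other by an injective renaming of elements. Types of pairs of monomials are defined in the same way. Over $[n]$, types are the orbits of the symmetric group $S_n$. A pair of monomials of degree at most $d$ mentions at most $2kd$ elements, and there are $d^{O(1)}$ variables over $[2kd]$. So there are $2^{O(d\log d)}$ types of such monomials, and of pairs of them. Let $\pi$ be the linear map which sends a monomial to its type, regarded as a formal basis vector.

\begin{lemma}\label{lm:matrix}
There is a matrix $M_d(z)$ over $\Z[z]$, with $2^{O(d\log d)}$ rows and columns, such that the columns of $M_d(n)$ span $\pi(I_d)$ for every $n\geq k(d+2)$. Its entries have degree at most $k$, and coefficients of absolute value $d^{O(1)}$.
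\end{lemma}

\begin{proof}
A generator $mf$ of $I_d$ is specified by $m$, the pattern of $f$ and the tuple of $f$. Together these mention $s\leq k(d+1)$ elements. Renaming the elements into $[k(d+1)]$ does not change $\pi(mf)$. This leaves $2^{O(d\log d)}$ generators, listed independently of $n$, and we take one column for each.

Unless $f$ has the form $\sum_{\bar e}R(\bar c;\bar e)-1$, the vector $\pi(mf)$ does not depend on $n$ and has bounded entries. If $f$ has this form, group the tuples $\bar e$ by the equalities of their entries with each other and with the $s$ mentioned elements. There are $d^{O(1)}$ groups. A group using $j\leq k$ new elements has $(n-s)_j$ members, and all of them give monomials $mR(\bar c;\bar e)$ of the same type.
\end{proof}

\subsection{Nullstellensatz}

\begin{lemma}\label{lm:ns}
For every $d$, the set $\{n:\ns_\Psi(n)\leq d\}$ is either cofinite, or it has at most $2^{O(d\log d)}$ members, each at most $2^{2^{O(d\log d)}}$.
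\end{lemma}

\begin{proof}
We claim that $1\in I_d$ if and only if $\pi(1)\in\pi(I_d)$. Suppose that $g\in I_d$ and $\pi(g)=\pi(1)$. The average of $g$ over $S_n$ lies in $I_d$, is invariant, and has the same image under $\pi$. In characteristic zero $\pi$ is injective on invariant polynomials, so this average is $1$. The other direction is clear.

Let $M'_d(z)$ be $M_d(z)$ with the additional column $\pi(1)$. For $n\geq k(d+2)$, we get that $\ns_\Psi(n)\leq d$ if and only if $M_d(n)$ and $M'_d(n)$ have equal ranks. In each of $M_d(z)$ and $M'_d(z)$ choose a non-zero minor of maximum size, and let $\Delta(z)$ be the product of the two. If $\Delta(n)\neq0$, then both ranks at $n$ are the ranks over $\Q(z)$.

If the ranks over $\Q(z)$ agree, our set is therefore cofinite. Otherwise its members are smaller than $k(d+2)$ or are roots of $\Delta$. Expanding the determinants shows that $\Delta$ has degree $2^{O(d\log d)}$ and integer coefficients of absolute value $2^{2^{O(d\log d)}}$. A positive integer root divides the lowest non-zero coefficient.
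\end{proof}

\subsection{Polynomial Calculus}

The next lemma bounds the number of rounds of a derivation by the length of a module. This approach was used over finite fields by Kraj\'\i\v cek \cite{K01}.

\begin{lemma}\label{lm:pc}
If $\pc_\Psi(n)\leq d$, then $\ns_\Psi(n)\leq2^{O(d\log d)}$.
\end{lemma}

\begin{proof}
Put $U_0=I_d$ and $U_{j+1}=U_j+\sum_x x(U_j\cap\cP_{d-1})$, where $x$ runs over the variables. These are $S_n$-submodules of $\cP_d$. They increase strictly until they reach $V_d$, and $U_j\subseteq I_{d+j}$ by induction.

By Maschke's theorem $\cP_d$ is a direct sum of simple modules, say $r$ of them. Then $V_d=U_r$. The projections onto the summands are linearly independent endomorphisms of the module $\cP_d$. The space of all its endomorphisms has a basis indexed by the orbits of pairs of monomials. Hence $r\leq2^{O(d\log d)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gap}(i):]
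If the set in Lemma \ref{lm:ns} is cofinite for some $d$, then $\pc_\Psi\leq\ns_\Psi$ are eventually bounded. Otherwise $\ns_\Psi(n)\leq d$ implies $\log\log n=O(d\log d)$, which gives $\ns_\Psi(n)=\Omega(L_2(n))$. By Lemma \ref{lm:pc}, $\pc_\Psi(n)\leq d$ then implies $\log\log\log n=O(d\log d)$, which gives $\pc_\Psi(n)=\Omega(L_3(n))$. Finally, for $d=\lfloor\varepsilon L_1(N)\rfloor$ with $\varepsilon$ small and $N$ large, the set in Lemma \ref{lm:ns} has at most $\sqrt N$ members.
\end{proof}

\subsection{Sum-of-Squares}

We use the following case of effective quantifier elimination over the reals.

\begin{theorem}[see {\cite[Theorem 14.16]{BPR}}]\label{th:qe}
Consider an existential formula over the reals with one free variable and $r$ quantified variables. Suppose that its polynomials have degree at most $\delta\geq2$ and integer coefficients of at most $h$ bits. Then it is equivalent to a quantifier-free formula whose polynomials have integer coefficients of at most $h\delta^{O(r)}$ bits.
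\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:gap}(ii):]
Let $n\geq k(3d+2)$. By Lemma \ref{lm:dual} and averaging, $\sos_\Psi(n)>2d$ if and only if there is an $S_n$-invariant pseudo-expectation $E$ of degree $2d$. An invariant functional is given by a row vector $\eta$, with one entry for each type of monomial of degree at most $2d$. It is a design if and only if its entry at $\pi(1)$ is $1$ and $\eta M_{2d}(n)=0$.

It remains to express that the matrix $(E(mm'))$, indexed by the monomials of $\cP_d$, is positive semidefinite. If it is, its positive semidefinite square root is also invariant. So the condition is that there are real numbers $\beta(m,m')$, depending only on the type of the pair, such that
$$E(mm')=\sum_{m''}\beta(m'',m)\beta(m'',m').$$
One such equation is needed for each type of pair. Suppose that $m$ and $m'$ together mention $s$ elements. Grouping the monomials $m''$ by the set of further elements that they mention, we write the right hand side as
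$$\sum_{j\leq kd}\binom{n-s}{j}Q_j(\beta).$$
Here $Q_j$ is a sum of $2^{O(d\log d)}$ products of two unknowns, and it does not depend on $n$. Multiplying by $(kd)!$ clears the denominators.

Thus ``$\sos_\Psi(n)>2d$'' is expressed by an existential formula in $n$, with $\delta=O(d)$ and $r,h\leq2^{O(d\log d)}$. Apply Theorem \ref{th:qe}. A real root of a non-zero integer polynomial exceeds the largest absolute value of a coefficient by at most $1$. So the truth value of the formula is constant for
$$n>N_d=2^{2^{2^{O(d\log d)}}}.$$
If this value is false for some $d$, then $\sos_\Psi$ is eventually bounded. Otherwise $\sos_\Psi(n)\leq2d$ implies $n\leq N_d$, and so $\sos_\Psi(n)=\Omega(L_3(n))$.
\end{proof}

\part{\Large Iterated matchings}\label{part:tower}

\section{A tower of matchings}

All our examples extend one principle $\Theta(P,a)$. Here $a\geq2$ is an integer, and $P(y)$ is one of the polynomials
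$$y+1,\qquad ay,\qquad y^2.$$
Put $a_0=a$ and $a_{t+1}=P(a_t)$. The principle describes sets $X_0,X_1,\ldots$, and matchings which force $X_t$ to have $a_t$ elements for as long as the tower continues.

\subsection{Storing many matchings in one relation}

Let $\alpha(\bar p,\bar x)$ and $\beta(\bar p,\bar y)$ be conjunctions of literals. We identify a conjunction with the product of its literals.

\begin{definition}
The group of axioms $\Match[\alpha,\beta]$ uses a new relation $B(\bar p,\bar x,\bar y)$ and two new functions $F(\bar p,\bar x;\bar y)$ and $F'(\bar p,\bar y;\bar x)$. Its clauses say the following.
\begin{itemize}
\item $B$ implies every literal of $\alpha$ and of $\beta$.
\item For every $\bar p$, each $\bar x$ is related by $B$ to at most one $\bar y$, and each $\bar y$ to at most one $\bar x$.
\item $\alpha\wedge F\to B$ and $\beta\wedge F'\to B$.
\end{itemize}
\end{definition}

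So for each value of the parameters $\bar p$, the relation $B$ is a perfect matching between the sets defined by $\alpha$ and $\beta$.

\begin{lemma}\label{lm:match}
From $\Match[\alpha,\beta]$ we have $\sum_{\bar x}\alpha(\bar p,\bar x)\equiv\sum_{\bar y}\beta(\bar p,\bar y)$ in degree $O(1)$, for every $\bar p$.
\end{lemma}

\begin{proof}
Fix $\bar p$ and $\bar x$, and omit them from the notation. Then
$$\sum_{\bar y}B_{\bar y}\equiv\sum_{\bar y,\bar y'}\alpha F_{\bar y'}B_{\bar y}
\equiv\sum_{\bar y,\bar y'}\alpha F_{\bar y'}B_{\bar y'}B_{\bar y}
\equiv\sum_{\bar y'}\alpha F_{\bar y'}B_{\bar y'}
\equiv\sum_{\bar y'}\alpha F_{\bar y'}\equiv\alpha .$$
Symmetrically $\sum_{\bar x}B\equiv\beta$. So both sums in the statement are congruent to $\sum_{\bar x,\bar y}B$.
\end{proof}

\subsection{The axioms}

The principle $\Theta(P,a)$ has three groups of axioms.

\paragraph{Arithmetic.} There are a constant $0$, a unary function $s$, and binary functions $+$ and $\cdot$. The graphs of $0$ and $s$ are called $Z$ and $S$. We require
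\begin{equation}\label{eq:arith}
u+0=u,\qquad u+s(v)=s(u+v),\qquad 0\cdot v=0,\qquad s(u)\cdot v=u\cdot v+v.
\end{equation}
Each equation is written as a clause. It says that if certain variables hold the values of the subterms, then those for the two sides are equal.

\begin{observation}\label{ob:trunc}
The equations (\ref{eq:arith}) hold on $[n]$ for the usual operations, if every result above $n-1$ is replaced by $n-1$.
\end{observation}

\paragraph{The anchor.} There are $a$ distinct constants, and a unary relation $K$ which holds exactly for them. A binary relation $X$ defines the sets $X_u=\{x:X(u,x)\}$, and we require
$$Z(u)\to(X(u,x)\leftrightarrow K(x)).$$
We write $|X_u|$ for the polynomial $\sum_xX(u,x)$, and likewise for other relations. In degree $O(1)$, the variable $K(x)$ is congruent to the sum of the $a$ variables which say that $x$ is one of the constants. Hence
\begin{equation}\label{eq:anchor}
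|K|\equiv a\quad\text{and}\quad Z(u)(|X_u|-a)\equiv0\qquad\text{in degree }O(1).
\end{equation}

\paragraph{The step.} A unary relation $G$ marks the levels from which the tower goes on. Let $\gamma=G(u)\wedge S(u,v)$. With parameters $\bar p=(u,v)$, we add one of the following.
\begin{itemize}
\item For $P=y+1$: $\Match[\gamma\wedge X(u,x),\ \gamma\wedge X(v,y)\wedge y\neq u]$, and the clause $\gamma\to X(v,u)$.
\item For $P=ay$: $\Match[\gamma\wedge X(u,x)\wedge K(x'),\ \gamma\wedge X(v,y)]$.
\item For $P=y^2$: $\Match[\gamma\wedge X(u,x)\wedge X(u,x'),\ \gamma\wedge X(v,y)]$.
\end{itemize}
In each case Lemma \ref{lm:match} and (\ref{eq:anchor}) give
\begin{equation}\label{eq:step}
G(u)S(u,v)\bigl(|X_v|-P(|X_u|)\bigr)\equiv0\qquad\text{in degree }O(1).
\end{equation}

\subsection{Referring to a level by a short term}

Let $\cT$ be a finite set of closed terms in $0,s,+,\cdot$ which is closed under subterms. For a map $\nu:\cT\to[n]$ we define a monomial $m_\nu$ of degree $|\cT|$. It has one factor for each term $\tau=f(\tau_1,\ldots,\tau_j)$ in $\cT$, namely the variable which says that $f$ maps $(\nu\tau_1,\ldots,\nu\tau_j)$ to $\nu\tau$.

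We call $\nu$ {\em sound} if it satisfies two conditions. First, terms with the same outer symbol whose arguments get equal values also get equal values. Second, the two sides of an instance of (\ref{eq:arith}) get equal values whenever both lie in $\cT$.

Let $h(u)$, for $u\in[n]$, be a family of polynomials of bounded degree. For a closed term $\tau$ put
$$h[\tau]=\sum_\nu m_\nu\,h(\nu\tau),$$
where $\nu$ runs over all maps defined on the set of subterms of $\tau$.

\begin{lemma}[Evaluating terms]\label{lm:eval}
Let $\tau_1,\ldots,\tau_j\in\cT$, and let $Q$ be a polynomial in $j$ variables, where $j$ and $\deg Q$ are bounded. Then in degree $O(|\cT|)$,
$$Q(h_1[\tau_1],\ldots,h_j[\tau_j])\equiv\sum_{\nu:\cT\to[n]\text{ sound}}m_\nu\,Q(h_1(\nu\tau_1),\ldots,h_j(\nu\tau_j)).$$
\end{lemma}

\begin{proof}
All congruences below are in degree $O(|\cT|)$. Suppose that a term is not a proper subterm of another member of $\cT$. Summing $m_\nu$ over its value produces a factor $\sum_eR(\bar c;e)\equiv1$, which removes this term. Repeating this, we get $\sum_\nu m_\nu\equiv1$ and $\sum_\nu m_\nu h_i(\nu\tau_i)\equiv h_i[\tau_i]$, where the sums are over all $\nu:\cT\to[n]$.

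We have $m_\nu^2\equiv m_\nu$ by the Boolean axioms. If $\nu\neq\nu'$, then a smallest term on which they differ gives a factor $R(\bar c;e)R(\bar c;e')$ of $m_\nu m_{\nu'}$ with $e\neq e'$, so $m_\nu m_{\nu'}\equiv0$. This proves the statement with the sum taken over all $\nu$.

Finally, if $\nu$ is not sound, then one of the axioms is a monomial all of whose variables occur in $m_\nu$. It comes from a function axiom or from a clause for (\ref{eq:arith}). Hence $m_\nu\equiv0$.
\end{proof}

Fix a base $b\geq2$. For $0\leq c\leq b$ let $\underline c$ be the term $s^c(0)$. Define the {\em numerals} by
$$\num0=0,\qquad\num{qb+c}=\num q\cdot\underline b+\underline c\quad\text{for }0\leq c<b\text{ and }qb+c>0.$$
For $t\leq b^b$, the numeral $\num t$ has $O(b)$ distinct subterms.

\begin{lemma}[Adding one]\label{lm:succ}
For $t<b^b$ there is a set $\cT$ of $O(b)$ terms, closed under subterms and containing $s\num t$ and $\num{t+1}$, such that every sound $\nu$ gives these two terms the same value.
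\end{lemma}

\begin{proof}
We derive $s\num t=\num{t+1}$ from (\ref{eq:arith}), and let $\cT$ consist of the subterms of the terms used. Let $t=qb+c$ with $0\leq c<b$. We have $\num t=\num q\cdot\underline b+\underline c$, by definition if $t>0$, and by the first and third equations if $t=0$. The second equation gives
$$s\num t=\num q\cdot\underline b+\underline{c+1}.$$
If $c+1<b$, the right hand side is $\num{t+1}$. Otherwise $q<t$, and we use the derivation for $q$ to continue:
$$\num q\cdot\underline b+\underline b=(s\num q)\cdot\underline b=\num{q+1}\cdot\underline b=\num{q+1}\cdot\underline b+0=\num{t+1}.$$
The recursion has at most $b+1$ rounds. Each adds $O(1)$ terms to the subterms of $\underline b$, $\num t$ and $\num{t+1}$.
\end{proof}

For $t\leq b^b$, let $y_t$ and $g_t$ be the polynomials $h[\num t]$ for $h(u)=|X_u|$ and $h(u)=G(u)$ respectively. They have degree $O(b)$.

\begin{corollary}\label{cor:rec}
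In degree $O(b)$ we have $y_0\equiv a$, and $g_t\,(y_{t+1}-P(y_t))\equiv0$ for every $t<b^b$.
\end{corollary}

\begin{proof}
Since $y_0=\sum_uZ(u)|X_u|$, the first claim follows from (\ref{eq:anchor}). For the second, apply Lemma \ref{lm:eval} to the set $\cT$ of Lemma \ref{lm:succ}. The summand for a sound $\nu$ is $m_\nu G(u)(|X_v|-P(|X_u|))$, where $u=\nu\num t$ and $v=\nu\num{t+1}=\nu(s\num t)$. As $S(u,v)$ divides $m_\nu$, we can apply (\ref{eq:step}).
\end{proof}

\section{The examples for Nullstellensatz and Polynomial Calculus}

These two systems have no inequalities with which to exploit $|X_t|>n$. We therefore make the equality $|X_t|=n$ contradictory, by demanding that $n-|X_t|$ divides $n$.

\begin{definition}
The principle $\Phi(P)$ consists of $\Theta(P,2)$ and the following axioms.
\begin{itemize}
\item {\em Closure}: clauses saying that $G$ contains $0$ and is closed under $s$, $+$ and $\cdot$.
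\item {\em Divisibility}: for a new binary relation $W$ and with parameter $u$, the axioms $\Match[\alpha,\beta]$, where $\alpha(u,y,w)=\neg X(u,y)\wedge W(u,w)$, and $\beta(u,z)$ is the empty conjunction.
\end{itemize}
\end{definition}

In a model, the set attached to $s^t(0)$ has $a_t$ elements for every $t$. So there is no finite model.

\subsection{The refutations}

\begin{lemma}\label{lm:upper}
Let $n=a_t$ with $t\leq b^b$. If $P$ is linear, then $\ns_{\Phi(P)}(n)=O(b)$. If $P=y^2$, then $\pc_{\Phi(P)}(n)=O(b)$.
\end{lemma}

\begin{proof}
We first show that $g_i\equiv1$ in degree $O(b)$ for $i\leq b^b$. Fix a map $\nu$ on the subterms of $\num i$. We claim that $m_\nu(1-G(\nu\tau))\equiv0$ for every subterm $\tau$, by induction on $\tau$. For $\tau=0$ this follows from a closure clause. If $\tau$ has value $w$ and its arguments have values $u$ and $v$, we use
$$1-G(w)=(1-G(w))\bigl(G(u)G(v)+(1-G(u))+G(u)(1-G(v))\bigr).$$
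After multiplication by $m_\nu$, the first summand is a multiple of a closure clause, and the other two are covered by the induction hypothesis. The case of $s$ is the same with one argument. The degree grows by $O(1)$ for each of the $O(b)$ levels of nesting. Lemma \ref{lm:eval} now gives $g_i\equiv1$.

By Lemma \ref{lm:match}, $(n-|X_u|)|W_u|\equiv n$ in degree $O(1)$. Let $w_t=h[\num t]$ for $h(u)=|W_u|$. By Corollary \ref{cor:rec} and Lemma \ref{lm:eval}, there is a single $d=O(b)$ for which $I_d$ contains
$$y_0-a_0,\qquad y_{i+1}-P(y_i)\quad(i<t),\qquad(n-y_t)w_t-n.$$
We take $d$ to be at least twice the degrees of $w_t$ and of all the $y_i$.

If $P$ is linear, then $y_t-a_t$ is a linear combination of these polynomials with rational coefficients, and so lies in $I_d$. As $a_t=n$, we obtain $n\in I_{2d}$, which is a refutation.

If $P=y^2$, then $y_i-a_i\in V_d$ for all $i\leq t$, by induction using
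\begin{equation}\label{eq:square}
y_{i+1}-a_{i+1}=(y_{i+1}-y_i^2)+(y_i+a_i)(y_i-a_i).
\end{equation}
It follows as before that $n\in V_d$.
\end{proof}

\subsection{The degree is unbounded}

A finite structure fails to satisfy $\Phi(P)$ for two reasons. The tower must end, and the divisions leave remainders. We hide each failure by a design.

For the first, let $\Ind_r$ be the system in $\xi_0,\ldots,\xi_{r-1}$ which consists of the Boolean axioms, $1-\xi_0$, and $\xi_i(1-\xi_{i+1})$ for $0\leq i<r$. Here and below, $\xi_i$ stands for $0$ when $i\geq r$.

\begin{theorem}[Buss and Pitassi \cite{BP}]\label{th:bp}
Over every field, the Nullstellensatz degree of $\Ind_r$ is $\Omega(\log r)$.
\end{theorem}

For the second, let $Y\subseteq[n]$ be non-empty. The system $\Div(Y)$ has variables $W_w$ and $B_{ywz}$, for $y\in Y$ and $w,z\in[n]$. We regard $B_{ywz}$ as an edge between $(y,w)$ and $z$. The system consists of the Boolean axioms, the products of two distinct edges with a common end, and
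$$B_{ywz}(1-W_w),\qquad\sum_zB_{ywz}-W_w,\qquad\sum_{y,w}B_{ywz}-1 .$$
We treat $W$ as a random set of fractional size, as in Grigoriev's lower bound for the knapsack problem \cite{Gr}.

\begin{lemma}\label{lm:div}
$\Div(Y)$ has a design of degree $n$.
\end{lemma}

\begin{proof}
Let $\omega=n/|Y|$. Set $E(m)=0$ if the edges occurring in the monomial $m$ do not form a matching. Otherwise let $i$ be the number of distinct edges in $m$. Call $w$ {\em marked} if $W_w$ or some $B_{ywz}$ occurs in $m$, let $j$ be the number of marked elements, and set
$$E(m)=\frac{(\omega)_j}{(n)_j\,(n)_i}.$$
Then $E(1)=1$, and $E$ clearly vanishes on the multiples of all axioms other than the two kinds of sums. To check these, let $m$ have degree less than $n$, so that $i,j<n$. We may assume that its edges form a matching.

Consider $\sum_zB_{ywz}-W_w$. If $(y,w)$ is matched in $m$, only its own edge contributes to the sum, and it contributes $E(m)=E(mW_w)$. Otherwise each of the $n-i$ unmatched values of $z$ contributes $E(mW_w)/(n-i)$.

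Consider $\sum_{y,w}B_{ywz}-1$. If $z$ is matched in $m$, again only its own edge contributes, with value $E(m)$. Otherwise there are $j|Y|-i$ unmatched pairs $(y,w)$ with $w$ marked, and $(n-j)|Y|$ pairs with $w$ unmarked. Their total contribution is
$$\frac{E(m)}{n-i}\Bigl(j|Y|-i+(n-j)|Y|\,\frac{\omega-j}{n-j}\Bigr)=\frac{E(m)}{n-i}\,(\omega|Y|-i)=E(m).$$
\end{proof}

\begin{lemma}\label{lm:lower}
For each of the three choices of $P$, the degree $\ns_{\Phi(P)}(n)$ tends to infinity.
\end{lemma}

\begin{proof}
Fix $r\geq1$, put $T=2^{2^r}$, and let $n>a_T$. Note that $a_T>T$. Define the {\em layer} $\lambda(u)$ of $u\in[n]$ as the least $i\geq0$ with $u\leq2^{2^i}$. We substitute polynomials of degree at most $1$ for the variables of $\Phi(P)_n$, as follows.
\begin{itemize}
\item The arithmetic is fixed as in Observation \ref{ob:trunc}. We fix $K=\{0,1\}$ and its two constants. We fix $X_u=[a_u]$ for $u\leq T$, and $X_u=\emptyset$ for $u>T$. Thus $Y_u=[n]\setminus X_u$ is never empty.
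\item $G(u)$ becomes $\xi_{\lambda(u)}$.
\item Consider the step axioms with parameters $(u,v)$. If $\lambda(u)<r$ and $v=u+1$, then $v\leq T$, and the two sets to be matched have equal sizes when $G(u)$ holds. Choose a bijection between them. Replace $B$ by $\xi_{\lambda(u)}$ on its graph and by $0$ elsewhere, and fix $F$ and $F'$ as total functions extending the bijection and its inverse. For all other $(u,v)$ the guard $\gamma$ has become $0$. There we replace $B$ by $0$, and fix $F$ and $F'$ as arbitrary functions.
\item For the divisibility axioms with parameter $u$, take a fresh copy of $\Div(Y_u)$. Replace $W(u,w)$ by $W_w$. Let $\delta_z$ be $1$ for $z=0$ and $0$ otherwise. For $y\in Y_u$, replace both $B(u,y,w,z)$ and $F'(u,z;y,w)$ by $B_{ywz}$, and replace $F(u,y,w;z)$ by $B_{ywz}+\delta_z(1-W_w)$. For $y\in X_u$, replace these three variables by $0$, $0$ and $\delta_z$.
\end{itemize}
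Let $\Gamma$ be the union of $\Ind_r$ and the $n$ systems $\Div(Y_u)$. We check that every polynomial of $\Phi(P)_n$ is mapped into the space $I_c$ of $\Gamma$, for an absolute constant $c$.

The axioms for the arithmetic and the anchor become $0$, and so does the clause $\gamma\to X(v,u)$ in the case $P=y+1$. Any other step axiom becomes a polynomial of bounded degree in at most one variable $\xi_i$. It vanishes at $0$ and at $1$, so it is a multiple of $\xi_i^2-\xi_i$. The same holds for the Boolean axioms of $G$.

The clause for $G(0)$ becomes $1-\xi_0$ or $0$. In any other closure clause, let $i$ be the largest layer of an argument. The clause becomes $0$ unless $i<r$ and the alleged result $w$ is the correct one. In that case $w\leq2^{2^{i+1}}\leq T$, and no truncation took place. Moreover $w$ is either $0$ or at least as large as every argument. So $\lambda(w)\in\{0,i,i+1\}$, and we obtain a multiple of $1-\xi_0$, of $\xi_i(1-\xi_i)$, or of $\xi_i(1-\xi_{i+1})$.

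The divisibility axioms which do not involve $F$ become $0$ or, up to sign, axioms of $\Div(Y_u)$. Those which involve $F(u,y,w;\cdot)$ become $0$ for $y\in X_u$. For $y\in Y_u$, the sum axiom of $F$ becomes $\sum_zB_{ywz}-W_w$. The Boolean axioms of $F$, its product axioms, and the clause $\alpha\wedge F\to B$ reduce to $0$ by the Boolean axioms, $B_{ywz}B_{ywz'}$ for $z\neq z'$, and $B_{ywz}(1-W_w)$.

A refutation of $\Phi(P)_n$ of degree $d$ therefore gives a refutation of $\Gamma$ of degree $d+c$. Given $d$, use Theorem \ref{th:bp} to choose $r$ so that $\Ind_r$ has a design of degree $d+c$. For $n>\max\{a_T,d+c\}$, Lemma \ref{lm:div} and Observation \ref{ob:prod} give a design of this degree for $\Gamma$. Hence $\ns_{\Phi(P)}(n)>d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:alg}:]
Let $\Psi=\Phi(y+1)\wedge\Phi(2y)\wedge\Phi(y^2)$. By Lemma \ref{lm:lower} and Observation \ref{ob:prod}, $\ns_\Psi(n)$ tends to infinity. By Lemma \ref{lm:pc}, so does $\pc_\Psi(n)$.

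A refutation of one conjunct refutes $\Psi$. The three sequences $a_t$ are $t+2$, $2^{t+1}$ and $2^{2^t}$. The least $b\geq2$ with $b^b\geq t$ is $O(L_1(t))$, so Lemma \ref{lm:upper} gives (i), (ii) and (iii).
\end{proof}

The same example shows that the simulation in Lemma \ref{lm:pc} is optimal.

\begin{corollary}
For $\Psi=\Phi(y^2)$ and $n=2^{2^{b^b}}$, we have $\pc_\Psi(n)=O(b)$ and $\ns_\Psi(n)\geq2^{\Omega(b\log b)}$.
\end{corollary}

\begin{proof}
The first bound is Lemma \ref{lm:upper}. The second follows from Lemma \ref{lm:lower} and Theorem \ref{th:gap}(i), since $L_2(n)=b^b/(b\log b)$.
\end{proof}

\section{The example for Sum-of-Squares}

Sum-of-Squares does know that a set is no larger than the universe, so divisibility is not needed here. Instead we let the tower stop, but only when it fills the universe, as the full iterated matchings of \cite{FM} do. Repeated squaring has been used before to force large numbers into Sum-of-Squares proofs, in O'Donnell's work on their bit complexity \cite{OD}.

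\begin{definition}
The principle $\Sigma(a)$ consists of $\Theta(y^2,a)$ and the clause $G(u)\vee X(u,x)$.
\end{definition}

\begin{lemma}\label{lm:models}
$\Sigma(a)$ has a model of size $a^{2^T}$ for every $T\geq0$. Consequently $\sos_{\Sigma(a)}(n)=\Omega(L_3(n))$.
\end{lemma}

\begin{proof}
Let $n=a^{2^T}=a_T$. Use the arithmetic of Observation \ref{ob:trunc}, with $K=[a]$, $X_u=[a_{\min(u,T)}]$ and $G=[T]$. For $u<T$ the set $X_{u+1}$ has the size of $X_u\times X_u$, so the required matchings exist. For $u\geq T$ we have $X_u=[n]$. Thus $\sos_{\Sigma(a)}(n)=\infty$ for infinitely many $n$, and the second case of Theorem \ref{th:gap}(ii) applies.
\end{proof}

\begin{lemma}\label{lm:skip}
For $n$ not of the form $a^{2^T}$, we have $\sos_{\Sigma(a)}(n)=O(L_3(n))$.
\end{lemma}

\begin{proof}
Let $t$ be least with $a_t>n$, and let $b\geq2$ be least with $b^b\geq t$. Then $t=O(\log\log n)$, and $b=O(L_3(n))$.

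Summing the new clause over $x$ gives $(1-G(u))(n-|X_u|)\equiv0$. By Lemma \ref{lm:eval} and Corollary \ref{cor:rec}, there is $d=O(b)$ for which $I_d$ contains $y_0-a_0$ and, for all $i<t$,
$$g_i(y_{i+1}-y_i^2)\qquad\text{and}\qquad(1-g_i)(n-y_i).$$
We take $d$ to be at least three times the degrees of all the $y_i$ and $g_i$.

We show by induction that $y_i-a_i\in V_d$ for $i\leq t$. Suppose that this holds for some $i<t$. Then $V_d$ contains
$$(1-g_i)(n-y_i)+(1-g_i)(y_i-a_i)=(n-a_i)(1-g_i).$$
Since $n\neq a_i$, it contains $1-g_i$. Hence it contains $y_{i+1}-y_i^2$, and by (\ref{eq:square}) also $y_{i+1}-a_{i+1}$.

Suppose that $E$ is a pseudo-expectation of degree $2d$. By Lemma \ref{lm:berk}, $E(y_t)=a_t>n$. On the other hand, with $\nu$ running over the maps on the subterms of $\num t$, we have in degree $2d$
$$n-y_t\equiv\sum_\nu\sum_xm_\nu\bigl(1-X(\nu\num t,x)\bigr)\equiv\sum_\nu\sum_x\Bigl(m_\nu\bigl(1-X(\nu\num t,x)\bigr)\Bigr)^2 .$$
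So $E(y_t)\leq n$, a contradiction. By Lemma \ref{lm:dual}, $\sos_{\Sigma(a)}(n)\leq2d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sos}:]
Let $\Psi=\Sigma(2)\wedge\Sigma(3)$. No integer is both of the form $2^{2^T}$ and of the form $3^{2^{T'}}$. So for every $n$, the proof of Lemma \ref{lm:skip} refutes at least one of the conjuncts. Hence $\Psi$ has no finite models, and $\sos_\Psi(n)=O(L_3(n))$. By Lemma \ref{lm:dual} and Observation \ref{ob:prod},
$$\sos_\Psi(n)\geq\min\{\sos_{\Sigma(2)}(n),\sos_{\Sigma(3)}(n)\},$$
which is $\Omega(L_3(n))$ by Lemma \ref{lm:models}.
\end{proof}

\part{\Large Epilogue}\label{part:end}

\section{Conclusions and open problems}

In characteristic zero, the largest gap that holds for all first order principles and all sizes is $L_2(n)$ for Nullstellensatz, and $L_3(n)$ for Polynomial Calculus and Sum-of-Squares. The first two bounds are attained along infinite sequences of sizes, and the third at all sizes. So neither the linear bounds of \cite{R26} nor the polynomial gap of \cite{DM} carry over to these systems.

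If a set of sizes of density zero may be disregarded, the gap becomes exactly $L_1(n)$ for Nullstellensatz, and remains $L_3(n)$ for Sum-of-Squares. For Polynomial Calculus we have not determined this version. Lemmas \ref{lm:ns} and \ref{lm:pc} give the lower bound $\Omega(L_2(n))$ for almost all $n$, while Theorem \ref{th:alg}(i) gives an example with degree $O(L_1(n))$.

\begin{problem}
Is there a principle for which $\pc_\Psi(n)$ tends to infinity, but is $o(L_1(n))$ on a set of sizes of positive density?
\end{problem}

We made no attempt to economize on arities. For the Specker-Blatter Theorem the dividing line runs between binary and ternary relations \cite{FM}.

\begin{problem}
Suppose that all relations of a principle, including the graphs of its functions, are at most binary. Is there then a polynomial gap in characteristic zero?
\end{problem}

\begin{problem}
Which growth rates between $L_3(n)$ and $n$ occur, up to constant factors, as $\sos_\Psi(n)$ for a principle $\Psi$?
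\end{problem}

\end{document}
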